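\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\diam}{\textup{diam}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{On convex minimizers of Dirichlet eigenvalues:\\ a proof without Weyl's law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A short proof is given of van den Berg's theorem on the problem
\begin{equation*}
I_k(c)=\inf\{\lambda_k(\Omega):\Omega\subset\R^m\ \textup{open and convex},\ \T(\Omega)=c\},
\end{equation*}
where $\lambda_k$ is the $k$'th Dirichlet eigenvalue and $\T$ is a
constraint such as perimeter or moment of inertia. The theorem says
that minimizers exist, and that as $k\to\infty$ they converge, up to
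isometries, to the admissible set of largest measure. We compare the
eigenvalues of two convex sets directly, by covering one with cubes
and moving the cubes into the other. This single comparison replaces
both Weyl's law and the Li--Yau inequality.
\end{abstract}

\section{Introduction\label{sec1}}

For an open set $\Omega\subset\R^m$, $m\ge2$, of finite Lebesgue
measure $|\Omega|$, let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$
be the eigenvalues of the Dirichlet Laplacian. They tend to infinity.
Among sets of given measure, $\lambda_1$ is smallest for a ball and
$\lambda_2$ for a pair of equal balls \cite{H}. For general $k$,
minimizers of $\lambda_k$ are known to exist among quasi-open sets of
given measure \cite{B,MP} and among open sets of given perimeter
\cite{DPV}. Bucur and Freitas \cite{BF} showed that the planar
minimizers with given perimeter approach a disc as $k\to\infty$.

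Van den Berg \cite{vdB} extended the last result to convex sets in
any dimension and to a general class of constraints. He considered,
for $c>0$,
\begin{equation}\label{e1}
I_k(c)=\inf\{\lambda_k(\Omega):\Omega\subset\R^m\ \textup{open and convex},\ \T(\Omega)=c\}.
\end{equation}
Here $\T$ is a non-negative function on the open convex subsets of
$\R^m$, which may take the value $+\infty$ on unbounded sets. His
hypotheses are as follows.
\begin{enumerate}
\item[(a)] $\T$ is unchanged by isometries, is non-decreasing with
respect to inclusion, and vanishes precisely on the empty set.
\item[(b)] For some $\tau>0$ one has
$\T(\alpha\Omega)=\alpha^\tau\T(\Omega)$ for all $\alpha>0$ and all
$\Omega$.
\item[(c1)] $T^*:=\inf\{\T(\Omega):\Omega\ \textup{open and convex},\ |\Omega|=1\}>0$.
\item[(c2)] The infimum $T^*$ is attained by a set $D$, and only by
isometric copies of $D$.
\item[(d)] For some $K<\infty$ and $t>1/\tau$, all non-empty bounded
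open convex sets satisfy
$\diam(\Omega)\le K\T(\Omega)^t|\Omega|^{(1-t\tau)/m}$.
\end{enumerate}
Under (a), condition (c2) gives $T^*=\T(D)>0$, which is (c1). The
complementary Hausdorff distance between two bounded open sets is the
Hausdorff distance between their complements. We prove the main
result of \cite{vdB}, Theorem 1 of that paper, in full.

\begin{theorem}[van den Berg]\label{the1}
Let $m\ge2$ and $c>0$.
\begin{enumerate}
\item[\textup{(i)}] Under \textup{(a), (b)} and \textup{(c1)}, the
infimum in \eqref{e1} is attained for every $k\in\N$.
\item[\textup{(ii)}] Assume \textup{(a), (b), (c2)} and \textup{(d)},
and for each $k$ let $\Omega_k^*$ be any minimizer of \eqref{e1}.
Then there are isometries $g_k$ of $\R^m$ such that
\begin{equation*}
g_k\Omega_k^*\to\left(\frac{c}{\T(D)}\right)^{1/\tau}D,\qquad k\to\infty,
\end{equation*}
in the Hausdorff metric and in the complementary Hausdorff metric.
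\end{enumerate}
\end{theorem}

The only earlier proof we know in this generality is the original
one. It uses Weyl's law, the Li--Yau inequality \cite{LY}, a lower
bound for $\lambda_1$ in terms of the inradius, an inequality between
inradius, measure and perimeter, and the monotonicity of perimeter on
convex sets. It also requires estimates for the variation of $\T$ and
$\lambda_k$ in the Hausdorff metric. The closest later work is that
of Farrington \cite{F}, who proves Neumann analogues for the diameter
constraint and the planar perimeter constraint. He bounds eigenvalue
counting functions by means of cubes, Steiner's formula and the
Payne--Weinberger inequality, and then appeals to Weyl's law.

The proof below uses none of these results, and involves no counting
function. Its starting point is that the Dirichlet modes of a cube
are obtained from the Neumann modes by adding $1$ to each index.
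Consequently, if $A$ is covered by $N$ cubes of a grid and $A'$
contains $N$ cubes of that grid, then $\lambda_k(A')^{1/2}$ exceeds
$\lambda_k(A)^{1/2}$ by at most a constant, independent of $k$ and
$N$. Comparing $\Omega_k^*$ in this way with a shrunken copy of $D$
gives one inequality, \eqref{key} below. That inequality shows first
that the minimizers do not collapse, and then that their measure
tends to the largest possible value.

Only three textbook facts are taken for granted. The first is the
Arzel\`a--Ascoli theorem. The second is the min-max principle
\begin{equation*}
\lambda_k(\Omega)=\min_{\substack{V\subset H_0^1(\Omega)\\ \dim V=k}}\ \max_{u\in V\setminus\{0\}}
\frac{\int_\Omega|\nabla u|^2}{\int_\Omega u^2},
\end{equation*}
with $H^1$ in place of $H_0^1$ for the Neumann eigenvalues $\mu_k$.
It shows that $\lambda_k$ is non-increasing with respect to inclusion
and that $\lambda_k(\alpha\Omega)=\alpha^{-2}\lambda_k(\Omega)$. The
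third is that a cuboid with sides $\ell_1,\dots,\ell_m$ has the
eigenvalues $\pi^2\sum_i n_i^2/\ell_i^2$, with integers $n_i\ge1$ in
the Dirichlet case and $n_i\ge0$ in the Neumann case.

Several of the ideas are borrowed. Bracketing with cubes is the
method of Weyl and Courant \cite[Chapter VI]{CH}, and quantitative
forms of it, leading to estimates for counting functions, appear in
\cite{C,F}. Lemma \ref{radii} rests on a weak form of John's theorem
\cite{J}, for which we include the classical largest-simplex
argument. John's theorem is applied to eigenvalues in \cite{Ha,Fu},
for example. Lemma \ref{select} is a version of Blaschke's selection
theorem. From \cite{vdB} we keep the comparison of nearby convex sets
by homotheties, the use of (d) to pass from measure to diameter, and
the identification of the limit through (c2). What we add is the
direct comparison in Lemma \ref{cubes} and its twofold use in
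\eqref{key}.

Section \ref{sec2} contains the proof of Theorem \ref{the1}, followed
by a corollary on the rate of convergence of $|\Omega_k^*|$.

\section{Proof of Theorem \ref{the1}\label{sec2}}

By a \emph{body} we mean a non-empty bounded open convex subset of
$\R^m$. We write $B_r$ for the open ball of radius $r$ centred at
$0$.

\begin{lemma}\label{cubes}
Let $A$ and $A'$ be bodies containing balls of radii $r$ and $r'$
respectively, and let $\delta>0$. If
\begin{equation}\label{hyp}
\left(1+\frac{\delta}{r}\right)|A|^{1/m}\le\left(1-\frac{\delta}{r'}\right)|A'|^{1/m},
\end{equation}
then for every $k\in\N$,
\begin{equation}\label{concl}
\lambda_k(A')^{1/2}\le\lambda_k(A)^{1/2}+\frac{\pi m}{\delta}.
\end{equation}
\end{lemma}
\begin{proof}
Translate the bodies so that $B_r\subset A$ and $B_{r'}\subset A'$.
By \eqref{hyp} we have $\delta<r'$, and by convexity
\begin{equation*}
A+B_\delta\subset(1+\delta/r)A,\qquad (1-\delta/r')A'+B_\delta\subset A'.
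\end{equation*}
Take a grid of open cubes with side $\ell=\delta/\sqrt m$, and so
with diameter $\delta$. Let $N$ be the number of cubes which meet
$A$, and let $U$ be their union. The first inclusion and \eqref{hyp}
give
\begin{equation*}
N\ell^m\le|(1+\delta/r)A|\le|(1-\delta/r')A'|.
\end{equation*}
Hence at least $N$ cubes meet $(1-\delta/r')A'$, and by the second
inclusion they lie in $A'$. Let $U'$ be the union of $N$ of them.
Then $\lambda_k(A')\le\lambda_k(U')$. Since $U$ covers $A$ up to a
null set, a function in $H_0^1(A)$, extended by zero, defines an
element of $H^1(U)$ with the same $L^2$ norm and Dirichlet integral.
So $\mu_k(U)\le\lambda_k(A)$.

Each of $U$ and $U'$ consists of $N$ disjoint open cubes. Thus
$\mu_k(U)^{1/2}$ and $\lambda_k(U')^{1/2}$ are the $k$'th smallest
terms of the lists
\begin{equation*}
\frac{\pi}{\ell}\,|n|\qquad\textup{and}\qquad\frac{\pi}{\ell}\,|n+(1,\dots,1)|
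\end{equation*}
respectively, where $n$ runs $N$ times through $\{0,1,2,\dots\}^m$.
Corresponding terms differ by at most $\pi\sqrt m/\ell=\pi m/\delta$.
The same is therefore true of the $k$'th smallest terms, and
\eqref{concl} follows.
\end{proof}

\begin{lemma}\label{radii}
There is a constant $C$, depending only on $m$, with the following
property. Every body $\Omega$ satisfies, after a translation,
$B_r\subset\Omega\subset B_R$ for some radii with
\begin{equation}\label{rR}
r\lambda_1(\Omega)^{1/2}\ge C^{-1},\qquad R\le C\,\diam(\Omega),\qquad
C^{-1}r^{m-1}R\le|\Omega|\le CrR^{m-1}.
\end{equation}
\end{lemma}
\begin{proof}
Take a simplex of largest measure in $\overline\Omega$, and use
affine coordinates in which its vertices are $0,e_1,\dots,e_m$.
Replacing $e_i$ by a point $x\in\Omega$ multiplies its measure by
$|x_i|$, so $\Omega\subset[-1,1]^m$. Also $\Omega$ contains the
interior of the simplex. In these coordinates $\Omega$ therefore lies
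between two concentric balls which depend only on $m$. In the
original coordinates this says that, after a translation,
$E\subset\Omega\subset\kappa E$, where $E$ is an open ellipsoid
centred at $0$ and $\kappa=\kappa(m)$.

Let $a_1\le\dots\le a_m$ be the semi-axes of $E$, and put $r=a_1$ and
$R=\kappa a_m$. Then $\Omega$ lies in a cuboid with a side of length
$2\kappa r$, so $\lambda_1(\Omega)^{1/2}\ge\pi/(2\kappa r)$. The other
inequalities follow from $\diam(\Omega)\ge2a_m$ and
$|E|\le|\Omega|\le\kappa^m|E|$, where $|E|=|B_1|a_1\cdots a_m$.
\end{proof}

\begin{lemma}\label{select}
Let $\T$ satisfy \textup{(a)} and \textup{(b)}, and let $\Omega_n$ be
bodies with $B_r\subset\Omega_n\subset B_R$ for fixed $r,R>0$. Then a
subsequence converges to a body $\Omega$ in the Hausdorff and
complementary Hausdorff metrics, and along it
$\T(\Omega_n)\to\T(\Omega)$, $|\Omega_n|\to|\Omega|$ and
$\lambda_k(\Omega_n)\to\lambda_k(\Omega)$ for each $k$.
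\end{lemma}
\begin{proof}
We have $\Omega_n=\{p_n<1\}$, where
$p_n(x)=\inf\{s>0:x\in s\Omega_n\}$. The functions $p_n$ are
sublinear and satisfy $|x|/R\le p_n(x)\le|x|/r$, so they are Lipschitz
with constant $1/r$. By the Arzel\`a--Ascoli theorem a subsequence
converges locally uniformly to a sublinear function $p$ with the same
bounds. Then $p_n/p\to1$ uniformly on the unit sphere. Hence the body
$\Omega=\{p<1\}\subset B_R$ satisfies
\begin{equation*}
s_n^{-1}\Omega\subset\Omega_n\subset s_n\Omega
\end{equation*}
for some $s_n\ge1$ with $s_n\to1$. The three limits follow, because
$\T$, $|\cdot|$ and $\lambda_k$ are monotone and homogeneous. If $x$
belongs to exactly one of $\Omega$ and $\Omega_n$, then $|x|<R$, the
point $x/s_n$ belongs to both, and $s_nx$ belongs to neither. So both
distances between $\Omega_n$ and $\Omega$ are at most $(s_n-1)R$.
\end{proof}

We turn to the theorem. By scaling we may assume that $c=T^*$. Call
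an open convex set $\Omega$ \emph{admissible} if $\T(\Omega)=T^*$; a
suitable ball is an example. By (b), every body $A$ satisfies
$\T(A)\ge T^*|A|^{\tau/m}$. Applying this to $A=\Omega\cap B_R$, using
(a), and letting $R\to\infty$, we find that
\begin{equation}\label{vol}
|\Omega|\le1\quad\textup{for every admissible }\Omega.
\end{equation}
In particular admissible sets are bodies, since the measure of the
convex hull of a fixed ball and a point $x$ tends to infinity with
$|x|$.

\begin{proof}[Proof of Theorem \ref{the1}\textup{(i)}]
Let $(\Omega_n)$ be a minimizing sequence, translated as in Lemma
\ref{radii}, with radii $r_n$ and $R_n$. The numbers
$\lambda_1(\Omega_n)\le\lambda_k(\Omega_n)$ are bounded, so
$\inf r_n>0$ by \eqref{rR}. By \eqref{rR} and \eqref{vol},
$R_n\le Cr_n^{1-m}$, so $\sup R_n<\infty$. Lemma \ref{select} now
gives a body $\Omega$ with $\T(\Omega)=c$ and
$\lambda_k(\Omega)=I_k(c)$.
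\end{proof}

\begin{proof}[Proof of Theorem \ref{the1}\textup{(ii)}]
Let $\rho$ be the radius of a ball in $D$, and put
$L_k=\lambda_k(D)^{1/2}$, so that $L_k\to\infty$. As $D$ is
admissible, $\lambda_k(\Omega_k^*)^{1/2}\le L_k$. Translate
$\Omega_k^*$ as in Lemma \ref{radii}, with radii $r_k$ and $R_k$.

Given $0<\epsilon<1$, take $A=\Omega_k^*$, $A'=(1-\epsilon)D$ and
$\delta=\pi m/(\epsilon L_k)$ in Lemma \ref{cubes}, with $r=r_k$ and
$r'=(1-\epsilon)\rho$. The conclusion \eqref{concl} would give
$L_k/(1-\epsilon)\le(1+\epsilon)L_k$, which is false. Hence
\eqref{hyp} fails. Since $|D|=1$, this means that
\begin{equation}\label{key}
\left(1+\frac{\pi m}{\epsilon L_kr_k}\right)|\Omega_k^*|^{1/m}>1-\epsilon-\frac{\pi m}{\epsilon L_k\rho}.
\end{equation}

First take $\epsilon=1/2$. By \eqref{rR} we have $L_kr_k\ge C^{-1}$,
so the bracket in \eqref{key} is bounded, while the right hand side
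tends to $1/2$. Thus $\inf|\Omega_k^*|>0$. Since $1-t\tau<0$,
hypothesis (d) shows that the diameters of the $\Omega_k^*$ are
bounded. By \eqref{rR} we obtain $\sup R_k<\infty$, and then
$\inf r_k>0$ because $r_k\ge C^{-1}R_k^{1-m}|\Omega_k^*|$.

Now that $\inf r_k>0$, take $\epsilon=L_k^{-1/2}$ in \eqref{key}, for
$k$ large. Together with \eqref{vol} this gives
\begin{equation}\label{rate}
1\ge|\Omega_k^*|\ge1-O(L_k^{-1/2}),\qquad k\to\infty.
\end{equation}

By Lemma \ref{select} and \eqref{rate}, every subsequence of
$(\Omega_k^*)$ has a further subsequence which converges in both
metrics to a body $\Omega$ with $\T(\Omega)=T^*$ and $|\Omega|=1$. By
(c2), $\Omega$ is an isometric copy of $D$. Let $d_k$ be the infimum,
over all isometries $g$, of the sum of the two distances between
$g\Omega_k^*$ and $D$. Every subsequence of $(d_k)$ thus has a further
subsequence tending to $0$, and so $d_k\to0$. It remains to choose
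$g_k$ attaining $d_k$ to within $1/k$.
\end{proof}

The argument also yields a rate of convergence for the measure, which
is not given in \cite{vdB}. We do not claim that the exponent is
optimal.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{the1}\textup{(ii)},
\begin{equation*}
|\Omega_k^*|=\left(\frac{c}{\T(D)}\right)^{m/\tau}+O\big(k^{-1/(2m)}\big),\qquad k\to\infty.
\end{equation*}
\end{corollary}
\begin{proof}
Enclose $D$ in a cube with side $a$. This cube has at least $k$
Dirichlet eigenvalues not exceeding $L_k^2$, and their indices satisfy
$1\le n_i\le aL_k/\pi$. So $k\le(aL_k/\pi)^m$, and the claim follows
from \eqref{rate} by scaling.
\end{proof}

\end{document}
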